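\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Radicals of NSOP Groups]{Chains of Class Centralizers and the Radicals of Groups without the Strict Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class centralizer in a group is the centralizer of a conjugacy class. We prove that a bound on the lengths of chains of class centralizers forces the Fitting subgroup to be nilpotent. Hence the Fitting subgroup is nilpotent and definable in every group without the strict order property. If such a group is pseudofinite, then its solvable radical is solvable and definable as well.
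\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of finite groups begins with the existence of a largest nilpotent normal subgroup and a largest solvable normal subgroup. In an arbitrary group $G$ one can still form the {\bf Fitting subgroup} $F(G)$, generated by the nilpotent normal subgroups, and the {\bf solvable radical} $R(G)$, generated by the solvable ones. Without some chain condition, however, the first need not be nilpotent and the second need not be solvable.

For $F(G)$, the conditions that have been used concern centralizers. Bryant \cite{Bryant} proved that $F(G)$ is nilpotent in periodic $\mathfrak{M}_C$ groups, where $\mathfrak{M}_C$ means that every chain of centralizers is finite. Derakhshan and Wagner \cite{DeWa} removed the periodicity. Hempel \cite{Hempel} treated groups whose definable sections satisfy $\widetilde{\mathfrak{M}}_C$, a chain condition on centralizers up to finite index. Very recently, Hempel and Karhum\"aki \cite{HKFitting} showed that it suffices to assume $\widetilde{\mathfrak{M}}_C$ for the group itself.

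In model theory, it is a classical problem to decide which tameness assumptions make these two subgroups behave as they do in finite groups; see the introduction of \cite{HKRadical}. The Fitting subgroup is nilpotent in stable groups \cite{Wagner}, in groups with a simple theory \cite{PaWa}, and in rosy groups, which are covered by \cite{Hempel}. For pseudofinite groups, Macpherson and Tent \cite{MTStable} proved that $R(G)$ is solvable under stability, and Khukhro \cite{Khukhro} under a bound on chains of centralizers. Hempel and Karhum\"aki \cite{HKRadical} proved it under $\widetilde{\mathfrak{M}}_C$, which answered a question of Macpherson about simple theories. On the other hand, both radicals can misbehave in NIP groups \cite{MTNIP, Milliet}.

These counterexamples have the {\bf strict order property}: some formula defines, as its parameters vary, arbitrarily long chains of sets under inclusion. This leaves the theories without the strict order property, called {\bf NSOP}. They include the simple theories and the whole hierarchy of NSOP$_n$ theories. Macpherson \cite{Macpherson} proved in 1988 that $\aleph_0$-categorical NSOP groups are nilpotent-by-finite. Without $\aleph_0$-categoricity, the nilpotence of $F(G)$ has to our knowledge remained open even for NSOP$_1$ groups. The theorems above do not apply, because $\widetilde{\mathfrak{M}}_C$ fails in this setting. For instance, the Heisenberg group of an infinite-dimensional complex symplectic space is NSOP$_1$ by \cite{ChRa}, yet it has an infinite descending chain of centralizers of finite sets, each of infinite index in the one before.

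What NSOP does provide is a bound on chains within one uniformly definable family, with no control over the intersections of its members. We show that this is enough. For the Fitting subgroup, a single family suffices: the centralizers $C_G(w^G)$ of conjugacy classes.

\begin{maintheorem}
Let $G$ be a group in which every chain of centralizers of conjugacy classes has length at most $d$. Then $F(G)$ is nilpotent, has derived length at most $d+1$, and is $\emptyset$-definable in the language of groups. In particular, the Fitting subgroup of every NSOP group is nilpotent and $\emptyset$-definable.

Moreover, if $G$ is a pseudofinite NSOP group, then $R(G)$ is solvable and $\emptyset$-definable.
\end{maintheorem}

The proofs also apply to rosy groups, and do not use the classification of the finite simple groups. With the classification, we go on to describe the quotient $G/R(G)$ of a pseudofinite NSOP group. We deduce that no such group is finitely generated, which answers Sabbagh's question on finitely generated pseudofinite groups within NSOP. The simple and rosy cases of this are in \cite{HKRadical}. We do not decide whether $R(G)$ is solvable in an arbitrary NSOP group.

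Our method comes from Alt\i nel and Baginski's construction of definable envelopes of nilpotent subgroups in $\mathfrak{M}_C$ groups \cite{AlBa}, which builds on a lemma of Bryant \cite{Bryant}. Chain conditions on centralizers are lost in quotients. Their idea is to stay in $G$, and to use the Three Subgroup Lemma and a lemma of P.~Hall to turn commutation modulo an iterated centralizer into actual commutation. They then replace a centralizer by that of a finite set. This last step is unavailable to us. Instead, we follow a single element as it is replaced by successive commutators, and use their idea to make its class centralizer grow. The overall plan, first solvability and then an induction along a central series, is that of \cite{DeWa} and \cite{HKFitting}.

The only logic required is the notion of a definable set and, for pseudofinite groups, \L o\'s's Theorem. Section~\ref{prelim} collects lemmas that need no chain condition. Section~\ref{fitting} treats the Fitting subgroup, and Section~\ref{pseudofinite} the solvable radical.

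\section{Preliminaries}\label{prelim}

Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, with longer commutators read from the left. For subgroups $W$ and $M$ we put $[W,{}_0M]=W$ and $[W,{}_{k+1}M]=[[W,{}_kM],M]$. When both are normal, $[W,{}_kM]$ is normal and is generated by the elements $[w,x_1,\ldots,x_k]$ with $w\in W$ and $x_i\in M$. The terms of the lower central, upper central and derived series of $M$ are $\gamma_k(M)$, $Z_k(M)$ and $M^{(k)}$. The {\bf length} of a chain is the number of its strict inclusions.

By Fitting's theorem, a product of finitely many nilpotent normal subgroups is nilpotent. Thus every finite subset of $F(G)$ has a nilpotent normal closure in $G$. If $M$ is normal and nilpotent of class $c$, then $[G,{}_{c+1}M]=1$. Both facts will be used without comment.

\begin{lem}{\bf \cite[Three Subgroup Lemma, 5.1.10]{Robinson}}\label{3subgp}
If $A$, $B$ and $C$ are normal subgroups of a group, then $[A,B,C]\leq [B,C,A]\,[C,A,B]$.
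\end{lem}

We need iterated centralizers only for normal subgroups, where the definition is short.

\begin{defn}
Let $P\lhd G$. The {\bf iterated centralizers} of $P$ are the normal subgroups given by $C_G^0(P)=1$ and
\[
C_G^{k+1}(P)=\{x\in G \mid [x,P]\subseteq C_G^k(P)\}.
\]
\end{defn}

A normal subgroup $W$ lies in $C_G^k(P)$ exactly when $[W,{}_kP]=1$.

\begin{lem}{\bf (P. Hall; see \cite[Section 2]{AlBa})}\label{hall}
If $P\lhd G$ and $k\geq1$, then $[\gamma_k(P),C_G^k(P)]=1$. In particular, $P'$ centralizes $C_G^2(P)$.
\end{lem}

The next lemma plays the part that Bryant's lemma plays in \cite{AlBa}. Its hypothesis concerns commutation modulo an iterated centralizer, while its conclusion concerns centralizers in $G$ itself.

\begin{lem}\label{jump}
Let $W$, $L$ and $M$ be normal subgroups of $G$, with $M$ nilpotent, and let $k\geq 1$. If
\[
1\neq [W,L]\leq C_G^k(M),
\]
then $C_G([W,{}_kM])>C_G(W)$.
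\end{lem}
\begin{proof}
The series $L\geq [L,M]\geq [L,{}_2M]\geq\cdots$ reaches $1$. Let $X$ be its last term that does not centralize $W$, so that $[X,M]$ centralizes $W$. For each $W_1\lhd G$ contained in $W$, Lemma~\ref{3subgp} gives
\[
[W_1,M,X]\ \leq\ [M,X,W_1]\,[X,W_1,M]\ =\ [W_1,X,M].
\]
Applying this to $W_1=[W,{}_jM]$ for $j=k-1,\ldots,0$, we obtain
\[
[[W,{}_kM],X]\ \leq\ [[W,X],{}_kM]\ \leq\ [[W,L],{}_kM]\ =\ 1.
\]
So $X$ centralizes the subgroup $[W,{}_kM]$ of $W$, but not $W$.
\end{proof}

The remaining lemmas are about finite groups and are used only in Section~\ref{pseudofinite}. The {\bf rank} of a finite abelian group is its least number of generators. The {\bf Fitting height} $h(R)$ of a finite solvable group $R$ is the least length of a normal series with nilpotent factors. It is subadditive in extensions, and for normal subgroups $A$ and $B$ we have $h(R/(A\cap B))=\max\{h(R/A),h(R/B)\}$.

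\begin{lem}{\bf (Dolfi \cite{Dolfi})}\label{dolfi}
If a finite solvable group $X$ acts faithfully by automorphisms on a finite group $U$ of coprime order, then $C_X(x,y)=1$ for some $x,y\in U$.
\end{lem}

The first paragraph of the next proof is an observation used by Khukhro \cite{Khukhro}. The second makes the resulting chain uniformly definable.

\begin{lem}\label{twopoints}
Let $\Phi$ be a finite nilpotent $p'$-group acting faithfully on a finite $\mathbb{F}_p$-vector space $V$. If $\Phi$ has an abelian subgroup of rank $n$, then there is a chain of length $n$ among the subgroups $C_\Phi(x,y)$, where $x,y\in V$.
\end{lem}
\begin{proof}
Let $E\leq\Phi$ be elementary abelian of order $q^n$. By Maschke's theorem, $V$ is a sum of irreducible $E$-modules. Their kernels have index at most $q$ in $E$ and intersect trivially. Adding suitable summands one at a time, we find subspaces $0=U_0<\cdots<U_n$ with $|E:C_E(U_j)|=q^j$. The subgroups $C_\Phi(U_j)$ therefore form a chain of length $n$.

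Let $S$ be one of them and put $U=C_V(S)$. Then $C_\Phi(U)=S$, so $N_\Phi(S)/S$ acts faithfully on $U$. By Lemma~\ref{dolfi}, there are $x,y\in U$ with $C_\Phi(x,y)\cap N_\Phi(S)=S$. Hence $S$ is its own normalizer in the nilpotent group $C_\Phi(x,y)$, which forces $S=C_\Phi(x,y)$.
\end{proof}

The last lemma combines standard arguments, which we include for completeness.

\begin{lem}\label{height}
There is a function $f$ with the following property. Let $X$ be a finite group and $R\lhd X$ solvable. Suppose that whenever $Q\lhd X$ is nilpotent of class at most $2$, the abelian subgroups of $Q$ have rank at most $e$. Then $h(R)\leq f(e)$.
\end{lem}
\begin{proof}
Let $A$ be maximal among the abelian subgroups of $R$ that are normal in $X$. Let $Q/A$ be maximal among the abelian subgroups of $C_R(A)/A$ that are normal in $X/A$. Then $Q$ has class at most $2$, and $Z(Q)=A$ by the maximality of $A$. If $C_R(Q)>A$, let $B/A$ be the last nontrivial derived subgroup of $C_R(Q)/A$. Then $BQ/A$ is abelian and $B\cap Q=A$, contradicting the maximality of $Q$. Hence $C_R(Q)=A$.

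Let $P$ be a Sylow subgroup of $Q$ and $P_0$ a maximal abelian subgroup of $P$. Commutation gives a homomorphism $P\to\operatorname{Hom}(P_0,Z(P))$ with kernel $P_0$. The target has rank at most $e^2$, so $P$ is generated by $e+e^2$ elements.

Now let $Y$ be the kernel of the action of $R$ on the Frattini quotients of all the Sylow subgroups of $Q$. By Zassenhaus's theorem, the derived length of a solvable linear group is bounded in terms of its degree \cite[Section 15.1]{Robinson}. So the derived length of $R/Y$ is bounded in terms of $e$. By Burnside's theorem, $Y$ induces a $q$-group of automorphisms on the Sylow $q$-subgroup of $Q$, for every $q$. Thus $Y/C_Y(Q)$ is nilpotent. As $C_Y(Q)\leq A$, we get $h(Y)\leq2$.
\end{proof}

\section{Bounded chains of class centralizers and the Fitting subgroup}\label{fitting}

We first name the chain condition of the Main Theorem.

\begin{defn}
The {\bf class centralizer} of $w\in G$ is the normal subgroup $K(w)=C_G(w^G)$. If the lengths of chains of class centralizers are bounded, then the greatest length is the {\bf class dimension} of $G$. In that case, the {\bf depth} $\delta(w)$ is the greatest length of a chain of class centralizers whose smallest member is $K(w)$.
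\end{defn}

Two remarks will be used repeatedly. If $u\in\langle w^G\rangle$, then $K(u)\geq K(w)$, and so either $K(u)=K(w)$ or $\delta(u)<\delta(w)$. Also, a normal subgroup lies in $K(w)$ as soon as it centralizes $w$.

Our first proposition adapts the familiar argument with the second center for $\mathfrak{M}_C$ groups (compare \cite{BrHa}).

\begin{prop}\label{solvable}
If $G$ has class dimension $d$, then $F(G)^{(d)}\leq Z(G)$. In particular, $F(G)$ is solvable of derived length at most $d+1$.
\end{prop}
\begin{proof}
It is enough to show that $N^{(\delta(w))}\leq K(w)$ for every nilpotent normal subgroup $N$ and every $w\in G$. We use induction on $r=\delta(w)$. If $r=0$, then $K(w)=K(1)=G$.

Let $r\geq1$, and set $L=N^{(r-1)}$ and $W=\langle w^G\rangle$. We may assume that $L$ does not centralize $W$. Let $U$ be the last of the subgroups $[W,{}_jL]$ that $L$ does not centralize, and choose $u\in U\setminus C_G(L)$. The induction hypothesis rules out $\delta(u)<r$, so $K(u)=K(w)$. But $U\leq C_G^2(L)$, and Lemma~\ref{hall} gives
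\[
N^{(r)}=L'\leq C_G(U)\leq K(u)=K(w). \qedhere
\]
\end{proof}

The following proposition spares us any hypothesis on the quotients of $G$.

\begin{prop}\label{descent}
Let $G$ have class dimension $d$. Let $W$, $L$ and $T$ be normal subgroups with $T\leq F(G)$, and let $k\geq1$. If $[W,L]\leq C_G^k(T)$, then $L$ centralizes $[W,{}_{dk}T]$.
\end{prop}
\begin{proof}
Suppose that $L$ fails to centralize $[w,t_1,\ldots,t_{dk}]$, where $w\in W$ and $t_i\in T$. Let $M\leq T$ be the normal closure of the $t_i$, a nilpotent group. For $0\leq j\leq d$, put
\[
w_j=[w,t_1,\ldots,t_{jk}]\qquad\mbox{and}\qquad W_j=\langle w_j^G\rangle .
\]
Since $w_d\in W_j\leq W$, we have $1\neq[W_j,L]\leq C_G^k(M)$. For $j<d$ the element $w_{j+1}$ lies in $[W_j,{}_kM]$, so Lemma~\ref{jump} yields $K(w_{j+1})>K(w_j)$. As $w_d$ is not central,
\[
K(w_0)<K(w_1)<\cdots<K(w_d)<K(1)
\]
is a chain of length $d+1$, a contradiction.
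\end{proof}

We turn to abelian actions. The difficulty here is that long nontrivial commutators may arise in unrelated parts of a module, none of which has a long chain of class centralizers by itself. We shall add elements from these parts together.

\begin{prop}\label{module}
Let $G$ have finite class dimension. Let $A$ and $T$ be normal subgroups such that $A$ is abelian, $T\leq F(G)$ and $[A,T']=1$. Then $A\leq C_G^m(T)$ for some $m$.
\end{prop}
\begin{proof}
Write $A$ additively, and let $\Lambda$ be the commutative subring of $\operatorname{End}(A)$ generated by the action of $T$. For $L\lhd G$ contained in $T$, let $I_L$ be the ideal of $\Lambda$ generated by the elements $t-1$ with $t\in L$. Put $I=I_T$. If $L$ is nilpotent, then so is $I_L$. For $a\in A$ and $\lambda\in\Lambda$ we have
\[
K(\lambda a)\geq K(a),\qquad\mbox{and}\qquad L\leq K(a)\iff I_La=0 .
\]
The {\bf height} of $a$ is the least $h$ with $I^ha=0$, or $\infty$ if there is none. Call a subgroup $B\leq A$ {\bf tall} if $B\lhd G$ and $I^mB\neq0$ for all $m$. We must show that $A$ is not tall, and we do so by proving three claims.

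\medskip
\noindent $(A)$ {\em If $B$ is tall and $L\leq T$ is a nilpotent normal subgroup of $G$, then $C_B(L)$ is tall.}
\smallskip

This is close to \cite[Lemma 3]{DeWa}. Let $B_s=\{b\in B\mid I_L^sb=0\}$, so that $B_1=C_B(L)$ and $B_c=B$ for some $c$. Suppose that $I^mB_1=0$. By commutativity,
\[
I_L^sI^mB_{s+1}=I^mI_L^sB_{s+1}\subseteq I^mB_1=0,
\]
so $I^mB_{s+1}\subseteq B_s$ for all $s$. Hence $I^{mc}B=0$, a contradiction.

\medskip
\noindent $(B)$ {\em A tall subgroup has elements of arbitrarily large finite height.}
\smallskip

Suppose that all finite heights in the tall subgroup $B$ are at most $m$. Then $D=\{b\in B\mid I^mb=0\}$ is a proper subgroup of $B$, and every element of $B\setminus D$ has infinite height. Choose $b\in B\setminus D$ with $K(b)$ maximal. Take $t\in T$ with $(t-1)b\neq0$ and put $L=\langle t^G\rangle$.

Since $I_L$ is nilpotent, there is $b_1\in\Lambda b\setminus D$ with $I_Lb_1\subseteq D$. Since $I^{2m}b_1\neq0$, there is $\lambda\in I^m$ with $b_2=\lambda b_1\notin D$. Now $I_Lb_2\subseteq\lambda D=0$. Thus $K(b_2)$ contains both $K(b)$ and $t$, contradicting the choice of $b$.

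\medskip
\noindent $(C)$ {\em Let $B$ be tall and let $n,q\geq0$. There are $b\in B$ and $\lambda_1,\lambda_2,\ldots\in I$ such that the elements $b_s=\lambda_s\cdots\lambda_1b$ satisfy $K(b_s)<K(b_{s+1})$ for at least $n$ indices $s\geq q$.}
\smallskip

We argue by induction on $n$, for all $B$ and $q$ at once. There is nothing to prove for $n=0$, so assume the claim for $n$. By $(B)$, choose $v\in B$ of finite height $h\geq q+2$. There are $t_0,\ldots,t_q\in T$ such that, with $\mu_i=t_i-1$,
\[
\mu_0\mu_1\cdots\mu_qv\neq0 .
\]
Let $L$ be the normal closure of $t_0,\ldots,t_q$. By $(A)$, the subgroup $C_B(L)$ is tall. The induction hypothesis provides $b'\in C_B(L)$ and $\lambda'_1,\lambda_2',\ldots\in I$ such that the elements $b'_s=\lambda'_s\cdots\lambda'_1b'$ satisfy $K(b'_s)<K(b'_{s+1})$ for at least $n$ indices $s\geq h$.

For $s>q$ put $\lambda_s=\lambda'_s$. For $s=1,\ldots,q$ in turn, choose $\lambda_s\in\{\lambda'_s,\lambda'_s+\mu_s\}$ so that
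\[
\mu_0\,\lambda_1\cdots\lambda_s\,\mu_{s+1}\cdots\mu_q\,v\neq0 .
\]
This is possible because the two candidate values differ by the nonzero element obtained at the previous step. Set $b=v+b'$. Every $\mu_i$ annihilates $\Lambda b'$, so
\[
b_s=\lambda_s\cdots\lambda_1v+b'_s\qquad\mbox{for all }s .
\]
It follows that $\mu_0b_q\neq0$, and so $L\not\leq K(b_q)$. For $s\geq h$ the first summand vanishes and $b_s=b'_s$. In particular, $L\leq K(b_h)$. Hence $K(b_s)<K(b_{s+1})$ for some $s$ with $q\leq s<h$, in addition to the $n$ indices $s\geq h$. This proves $(C)$.

\medskip
If $A$ were tall, then $(C)$ would give arbitrarily long chains of class centralizers.
\end{proof}

We can now prove the first part of the Main Theorem.

\begin{thm}\label{fittingthm}
If $G$ has finite class dimension, then $F(G)$ is nilpotent and $\emptyset$-definable.
\end{thm}
\begin{proof}
Let $d$ be the class dimension, and suppose that $F(G)$ is not nilpotent. By Proposition~\ref{solvable}, its derived series has a last nonnilpotent term $T$. Then $N=T'$ is nilpotent, and Proposition~\ref{module} gives $m\geq1$ with $Z(N)\leq C_G^m(T)$.

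We claim that every $Z_i(N)$ lies in an iterated centralizer of $T$. Suppose that $Z_i(N)\leq C_G^k(T)$ with $k\geq1$. Then $[Z_{i+1}(N),N]\leq C_G^k(T)$, so by Proposition~\ref{descent},
\[
[Z_{i+1}(N),{}_{dk}T]\ \leq\ N\cap C_G(N)\ \leq\ C_G^m(T).
\]
Thus $Z_{i+1}(N)\leq C_G^{dk+m}(T)$, and the claim follows by induction. Since $N$ is nilpotent, we conclude that $[T',{}_kT]=1$ for some $k$. So $T$ is nilpotent, a contradiction.

Definability follows by an observation of Ould Houcine \cite{Ould}. If $F(G)$ has class $c$, then $x\in F(G)$ if and only if $\langle x^G\rangle$ is nilpotent of class at most $c$, that is, if and only if
\[
G\models\forall y_0\ldots\forall y_c\ \ [x^{y_0},\ldots,x^{y_c}]=1. \qedhere
\]
\end{proof}

The class of $F(G)$ cannot be bounded in terms of $d$, since the dihedral groups of order $2^n$ have class dimension at most $2$.

A group has the {\bf uniform chain condition (ucc)} if, in each uniformly definable family of its subgroups, the lengths of chains are bounded. This property passes to elementarily equivalent groups and to quotients by definable normal subgroups. NSOP groups have it by definition, and rosy groups have it by \cite{EKP}. We write $F_0(G)=1$ and $F_{j+1}(G)/F_j(G)=F(G/F_j(G))$.

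\begin{cor}\label{envelope}
Let $G$ have the ucc; for instance, let $G$ be NSOP. Then $F(G)$ is nilpotent, and each $F_j(G)$ is solvable and $\emptyset$-definable. Every solvable normal subgroup of derived length $j$ is contained in $F_j(G)$, and so has a definable solvable normal envelope.
\end{cor}
\begin{proof}
The formula $\forall z\,[x,y^z]=1$ defines the class centralizers uniformly, so a group with the ucc has finite class dimension. Apply Theorem~\ref{fittingthm} to $G$, then to $G/F_1(G)$, and so on. The last assertion follows by induction on $j$, because abelian normal subgroups lie in the Fitting subgroup.
\end{proof}

\section{Pseudofinite groups and the solvable radical}\label{pseudofinite}

An infinite group is {\bf pseudofinite} if it is elementarily equivalent to an ultraproduct $\prod G_i/\mathcal{U}$ of finite groups, with $\mathcal{U}$ a nonprincipal ultrafilter on $\mathbb{N}$. Assertions about the $G_i$ are understood to hold for $\mathcal{U}$-almost all $i$. In particular, a sequence of integers is {\bf bounded} if it is bounded on a set in $\mathcal{U}$, and {\bf unbounded} otherwise. For a definable subgroup $D$ of the ultraproduct, $D_i$ denotes the corresponding subgroup of $G_i$.

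\begin{thm}\label{radicalthm}
Let $G\equiv\prod G_i/\mathcal{U}$ be a pseudofinite group with the ucc. Then the derived lengths of the groups $R(G_i)$ are bounded, and $R(G)$ is solvable and $\emptyset$-definable.
\end{thm}
\begin{proof}
Until the last paragraph we assume that $G$ is the ultraproduct itself. Put $R_i=R(G_i)$.

For each fixed $j$, the groups $F_j(G_i)$ have bounded derived length. Indeed, suppose this is known for $j$. Their ultraproduct is then a solvable normal subgroup of $G$, so by Corollary~\ref{envelope} it lies in a definable solvable normal subgroup $D$. The groups $G_i/D_i$ have bounded class dimension, and the image of $F_{j+1}(G_i)$ in $G_i/D_i$ is nilpotent and normal. Proposition~\ref{solvable} now gives the assertion for $j+1$. To bound the derived length of $R_i$, it therefore suffices to bound $h(R_i)$.

Suppose that $h(R_i)$ is unbounded. For $C\lhd G_i$, write $h_i(C)=h(R_iC/C)$. Our first aim is to find a chief factor with a definable centralizer on which $R_i$ acts with unbounded Fitting height.

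The class centralizers of $G_i$ intersect in $Z(G_i)$, so one of them satisfies $h_i(K(w_i))\geq h(R_i)-1$. Hence there are elements $w=(w_i)$ of $G$ for which $h_i(K(w_i))$ is unbounded. Choose one with $K(w)$ maximal. There is then an integer $h_0$ such that, for $u\in G_i$,
\[
K(u)>K(w_i)\ \Longrightarrow\ h_i(K(u))\leq h_0 .\qquad(\bullet)
\]
Otherwise, choosing in each $G_i$ an element $u_i$ with $K(u_i)>K(w_i)$ and $h_i(K(u_i))$ as large as possible, we would contradict the maximality of $K(w)$.

Let $N_i$ be the smallest normal subgroup of $R_i$ with $h(R_i/N_i)\leq h_0$. It is normal in $G_i$, and $N_i'\not\leq K(w_i)$ because $h_i(K(w_i))$ is unbounded. Consider the definable sets
\[
W=\{u\in G\mid K(u)\geq K(w)\},\qquad Y=\{u\in G\mid K(u)>K(w)\}.
\]
The first is the normal subgroup $C_G(K(w))$. By $(\bullet)$, $N_i$ centralizes every element of $Y_i$. It centralizes no element of $W_i\setminus Y_i$, since those have class centralizer $K(w_i)$. Thus $Y_i=C_{W_i}(N_i)$, and $Y$ is a normal subgroup too.

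If $[W_i,N_i]\leq Y_i$, then $w_i\in C_{G_i}^2(N_i)$, and Lemma~\ref{hall} gives $N_i'\leq K(w_i)$, which is false. So we may choose a minimal normal subgroup $V_i=U_i/Y_i$ of $G_i/Y_i$ inside $[W_i,N_i]Y_i/Y_i$. Being solvable, $V_i$ is an elementary abelian $p_i$-group for some prime $p_i$. Let $C_i=C_{G_i}(V_i)$. Then $C_i/Y_i$ is the class centralizer in $G_i/Y_i$ of any nontrivial element of $V_i$, so the $C_i$ give a definable normal subgroup $C$ of $G$.

We have $U_i\leq C_{G_i}^2(N_i\cap C_i)$. By Lemma~\ref{hall} again, $(N_i\cap C_i)'$ centralizes $U_i$, and hence lies in $K(u)=K(w_i)$ for $u\in U_i\setminus Y_i$. Consequently
\[
h_i(K(w_i))\ \leq\ h\bigl(R_i/(N_i\cap C_i)\bigr)+1\ \leq\ \max\{h_0,h_i(C_i)\}+1 .
\]
This shows that
\[
h_i(C_i)\mbox{ is unbounded.}\qquad(\bullet\bullet)
\]

Now let $\Phi=F(G/C)$, which is definable and nilpotent by Corollary~\ref{envelope}. Each $\Phi_i$ is a nilpotent normal subgroup of $G_i/C_i$. The latter acts faithfully and irreducibly on $V_i$, so $\Phi_i$ is a $p_i'$-group. The preimages in $G_i$ of the subgroups $C_{\Phi_i}(x,y)$, for $x,y\in V_i$, belong to one uniformly definable family: they are the intersections of the preimage of $\Phi_i$ with the centralizers of two elements modulo $Y_i$. By the ucc and \L o\'s's Theorem, their chains have length at most some fixed $e$. By Lemma~\ref{twopoints}, the abelian subgroups of $\Phi_i$ have rank at most $e$.

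Finally, $\Phi_i$ contains every normal subgroup of $G_i/C_i$ of class at most $2$. Otherwise an ultraproduct of counterexamples would be a nilpotent normal subgroup of $G/C$ not contained in $\Phi$. Lemma~\ref{height} yields $h_i(C_i)\leq f(e)$, contradicting $(\bullet\bullet)$.

So the $R_i$ have derived length at most some $\ell$. A group has trivial radical exactly when it satisfies the sentence
\[
\forall x\,\bigl(x\neq1\rightarrow\exists y\ [x,x^y]\neq1\bigr).
\]
This holds in each $G_i/R_i$, so the radical of the ultraproduct is $\prod R_i/\mathcal{U}$. By Corollary~\ref{envelope} it equals $F_\ell(G)$ and is $\emptyset$-definable. In any elementarily equivalent group, the same formula defines a solvable normal subgroup whose quotient satisfies the sentence above. That subgroup is the radical.
\end{proof}

This completes the proof of the Main Theorem. In finite terms, Theorem~\ref{radicalthm} says that in any class of finite groups whose radicals have unbounded derived length, some formula defines arbitrarily long chains of subgroups.

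The next corollary depends on the classification of the finite simple groups. It uses three known results.
\begin{enumerate}
\item The components of finite groups are uniformly definable (Wilson \cite{Wilson}).
\item An infinite ultraproduct of finite simple groups of a fixed Lie type and rank is a simple group of that type over a pseudofinite field (Point \cite{Point}).
\item Let $G\equiv\prod G_i/\mathcal{U}$ be pseudofinite. Suppose that the $R(G_i)$ have bounded derived length and that the socles of the $G_i/R(G_i)$ have boundedly many simple factors. Suppose also that each definable subgroup of $G/R(G)$ which corresponds to a sequence of finite simple groups of Lie type is simple. Then $G$ is not finitely generated (Hempel and Karhum\"aki \cite[Proposition 3.6]{HKRadical}).
\end{enumerate}

\begin{cor}\label{structure}
Let $G=\prod G_i/\mathcal{U}$ be an infinite ultraproduct of finite groups, with the ucc. Then $G/R(G)$ has a definable normal subgroup with trivial centralizer which is a direct product of finitely many simple groups, each finite or of Lie type over a pseudofinite field. No group elementarily equivalent to $G$ is finitely generated.
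\end{cor}
\begin{proof}
By Theorem~\ref{radicalthm}, $G/R(G)$ has the ucc and is the ultraproduct of the groups $H_i=G_i/R(G_i)$. The socle of $H_i$ has trivial centralizer and is the direct product of the components $S_1,\ldots,S_n$ of $H_i$, which are simple. For $s\in H_i$, let $D(s)$ be the intersection of the centralizers of those components that $s$ does not centralize. By (1), these subgroups are uniformly definable. Choosing $1\neq s_j\in S_j$, we obtain the chain
\[
D(1)>D(s_1)>D(s_1s_2)>\cdots>D(s_1\cdots s_n).
\]
Hence $n$ is bounded, and the ultraproduct of the socles is definable.

Next, the degrees of the alternating subgroups of $H_i$ are bounded. Indeed, an alternating group of large degree contains disjoint cycles $c_1,\ldots,c_r$ of distinct odd prime lengths which together leave at least two points fixed. Put $g_j=c_j\cdots c_r$. Then $g_{j+1}$ is a power of $g_j$, and some even permutation commutes with $g_{j+1}$ but not with $c_j$. So $C_{H_i}(g_j)<C_{H_i}(g_{j+1})$, and the ucc bounds $r$.

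Simple groups of large Lie rank contain large alternating groups. Thus each nonabelian simple subgroup of $H_i$ has bounded order or is of Lie type and bounded rank. The first assertion now follows from (2). The ultraproducts in (2) are $\aleph_1$-saturated as well as simple, so every group elementarily equivalent to one of them is simple. All the hypotheses of (3) therefore hold.
\end{proof}

We close with the question that our argument leaves open.

\medskip

{\em Is the solvable radical of every NSOP group solvable?}

\medskip
\noindent
A positive answer would have to use more than chains of centralizers in $G$, because the solvable counterpart of Theorem~\ref{fittingthm} is false. The following example is modeled on Mal'cev's description of centralizers in free solvable groups \cite{Malcev}. It also supplies an $\widetilde{\mathfrak{M}}_C$ group with a nonsolvable radical, of which no example was known to the authors of \cite[Section 4.1]{HKRadical}.

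\begin{prop}
There is a nonsolvable group $G$ with $R(G)=G$ in which every chain of centralizers has length at most $2$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the restricted direct product of the unitriangular groups $\mathrm{UT}_n(\mathbb{Z})$ for $n\geq2$. Write $\Gamma=E/N$ with $E$ free, and put $G=E/N'$ and $A=N/N'$. Like $\Gamma$, the group $G$ is nonsolvable and is a union of solvable normal subgroups.

By the Magnus embedding, $A$ is a submodule of a free $\mathbb{Z}\Gamma$-module. As $\Gamma$ is torsion-free, $C_G(a)=A$ for all $1\neq a\in A$. Let $g\notin A$ and $U=C_G(g)$, so that $U\cap A=1$. The preimage $E_1$ of $UA$ in $E$ is free, and $E_1/N\cong U$. Given any surjection $X\to U$ with abelian kernel, the map $E_1\to U$ lifts to $X$. The lift kills $N'$, so it is defined on $UA$, and its restriction to $U$ splits the surjection. Hence $U$ has cohomological dimension at most $1$, and is free by the Stallings--Swan theorem \cite{Swan}. Having a nontrivial center, it is cyclic.

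Thus all centralizers of nontrivial elements are abelian. Any two of them are therefore equal or meet trivially, and the bound on chains follows.
\end{proof}

\end{document}
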